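\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\newcommand{\spinc}{\text{spin}^c}
\newcommand{\Hto}{\widecheck{\mathit{HM}}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{Im}

\title[Sharp decay of monopoles]{Sharp decay of monopoles on symplectic ends and the invariants of taut foliations}
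\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that Seiberg-Witten monopoles decay uniformly on every exact symplectic end of bounded geometry. This removes all assumptions on the primitive from a theorem of Zhang. The estimate has the optimal exponent, and its dependence on the perturbation parameter is explicit. For convex ends with bounded primitive, which include the symplectizations of foliations without holonomy-invariant transverse measure, an example gives a lower bound of the same form. As an application, we identify Zhang's invariants of such a foliation with the contact invariants of its linear deformations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Seiberg-Witten equations}
Let $(M,g)$ be a metrically complete, oriented Riemannian 4-manifold with compact, possibly empty, boundary. Write $d$ for the distance to $\partial M$, with $d=+\infty$ on components without boundary.

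\begin{defn}
A \emph{symplectic structure with bounded geometry} (\emph{SBG structure}) on $M$ is a closed self-dual 2-form $\omega$ of norm $\sqrt2$ such that:
\begin{enumerate}
\item the curvature tensor, the form $\omega$, and all their covariant derivatives are bounded;
\item the injectivity radius has a positive lower bound on $\{d\ge 1/2\}$.
\end{enumerate}
The constants in (1) and (2) are called the \emph{bounds} of $M$. Let $J$ be the induced almost complex structure, and let $d^c\varphi=-d\varphi\circ J$. We call $M$ \emph{convex} if there are a proper smooth function $\varphi:M\to[0,\infty)$ and a constant $c>0$, such that $d\varphi$ and $dd^c\varphi$ are bounded and $dd^c\varphi(v,Jv)\ge c|v|^2$ outside a compact set.
\end{defn}

The canonical $\spinc$ structure of $\omega$ has $\bS^+=T^{0,0}M\oplus T^{0,2}M$. Let $\Phi_0$ be the section $1$ of $T^{0,0}M$, and let $A_0$ be the $\spinc$ connection with $D_{A_0}\Phi_0=0$.

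Let $X$ be a connected, complete, oriented Riemannian 4-manifold that is the union of a compact set and two disjoint, possibly empty, ends: a cylinder $M_c=(-\infty,0]\times Y$ with $Y$ closed, and an SBG end $(M_s,\omega)$. Both structures are assumed to extend to neighborhoods. A $\spinc$ structure on $X$ is \emph{admissible} if it is identified with the canonical one on $M_s$. We study the equations of Zhang \cite{Zh}, recalled in \eqref{SW} below. They have a tame perturbation on $M_c$ and Taubes' perturbation, with parameter $r$, on $M_s$.

On $M_s$ write $\phi=\sqrt r(\alpha+\beta)$ and $a=A-A_0$, and let $\nabla'_A$ be the projection of $\nabla_A$ to $T^{0,2}M_s$. Put
$$E_r(A,\phi)=|1-|\alpha|^2-|\beta|^2|^2+|\beta|^2+|\nabla_a\alpha|^2+|\nabla_A'\beta|^2+|F_a|^2 .$$
Let $\mathcal C(X,\frs)$ be the set of smooth pairs $(A,\phi)$ with $\int_{M_s}E_r(A,\phi)<\infty$ whose restrictions to $\{t\}\times Y$ converge smoothly as $t\to-\infty$.

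Zhang \cite[Theorem 1.4]{Zh} assumed that $\omega=d\theta$, with $\theta$ and all its derivatives bounded. He proved that for large $r$ the solutions in $\mathcal C(X,\frs)$ satisfy $E_r<C(r)e^{-\sqrt r\,d/z}$. The constant $z$ is unspecified, and $C(r)$ is obtained by contradiction. His theorem extends the analysis of asymptotically flat ends by Kronheimer and Mrowka \cite{KM97}; see also \cite{MR,Ech}. Our main result is the following.

\begin{thm}\label{thm_main}
Suppose $\omega=d\theta$ on $M_s$, where $\theta$ is any smooth 1-form. There are constants $r_0,z$, depending only on the bounds of $M_s$, with the following property. For every admissible $\frs$ there is a constant $C$, independent of $r$, such that for $r\ge r_0$ every solution $(A,\phi)\in\mathcal C(X,\frs)$ of \eqref{SW} satisfies
\begin{equation}\label{eq_main}
E_r(A,\phi)\le C\,r^2\exp\big(-(\sqrt{2r}-z)\,(d-D)_+\big)
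\end{equation}
on $M_s$. Here one can take
\begin{enumerate}
\item $D=Cr$ in general;
\item $D=C\log r$ if $\theta$ is bounded;
\item $D=C$ if $\theta$ is bounded and $M_s$ is convex.
\end{enumerate}
\end{thm}

Case (2) contains Zhang's theorem. Case (1) also covers ends, such as cones, that have no bounded primitive. Case (3) covers the ends that arise from foliations in \cite{Zh}, and it is optimal: Proposition \ref{prop_sharp} gives solutions, on an end of this kind, with
$$E_r(A,\phi)\ge c\,r^2\exp\big(-(\sqrt{2r}+z)(d-c)_+\big)$$
for all large $r$. Without exactness, uniform decay fails (Remark \ref{rmk_exact}). We do not know whether $D$ can be chosen independently of $r$ in cases (1) and (2).

Theorem \ref{thm_main} follows from an energy bound and from the next result, which involves only the end and does not assume exactness. For a solution on an SBG manifold $M$, let
$$Z=\{|\alpha|\le 1/2\},\qquad 
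\cA=\int_M \frac r2(1-|\alpha|^2)^2+\frac r2|\beta|^2+|\nabla_a\alpha|^2+|\nabla'_A\beta|^2 .$$

\begin{thm}\label{thm_local}
Let $M$ have an SBG structure. There are $r_0,z$, depending only on the bounds of $M$, such that every solution of \eqref{SWend} on $M$ with $r\ge r_0$ satisfies:
\begin{enumerate}
\item $E_r\le\exp\big(-(\sqrt{2r}-z)(\delta-4)\big)$ wherever $\delta:=\dist(\cdot,Z\cup\partial M)\ge4$.
\end{enumerate}
Suppose further that $|F_a|\le\Lambda r$ and $\cA<\infty$. Then, with $C$ depending only on $\Lambda$ and the bounds of $M$:
\begin{enumerate}\setcounter{enumi}{1}
\item $Z\cap\{d\ge2\}$ is covered by at most $C\cA$ balls of radius $1$.
\item If a nonempty set $Z_1\subset Z$ has distance at least $C$ from $(Z-Z_1)\cup\partial M$, then $\omega$ is not exact on any neighborhood of $Z_1$.
\item If $\omega=d\theta$, then $d\le C(1+\cA)$ and $d\le C(1+\sup|\theta|)\log(2+\cA)$ on $Z$.
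\end{enumerate}
\end{thm}

Both bounds in (4) have the optimal order in $\cA$ (Remark \ref{rmk_depth}).

Several ideas in the proofs come from earlier work. On closed manifolds, decay away from the zero set, with an unspecified rate, and lower density bounds are due to Taubes \cite[Sections 3, 4]{Ta}; see \cite{PS} for the abelian Higgs model. The sharp rate for planar vortices is in \cite{JT}. Lemma \ref{lem_identities} is a version of the computations in \cite[Section 2]{Ta}. The form $\Theta$ of Section \ref{sec_decay} is the curvature of a modified connection of the kind used in \cite{KLT}, and is a variant of the Ginzburg-Landau Jacobian. The use of a bounded primitive as a linear isoperimetric inequality goes back to Gromov \cite{Gr}. Our main tool is the localized energy inequality of Lemma \ref{lem_energy}, which takes the place of both the monotonicity formula and the limiting arguments.

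\subsection{Taut foliations}
Let $\cF=\ker\hat\lambda$ be a smooth oriented foliation without holonomy-invariant transverse measure on a closed, connected, oriented 3-manifold $Y$. Zhang used the two ends of a symplectization of $\cF$ to define invariants $c_\pm(\cF)\in\Hto_\bullet(\pm Y)/\{\pm1\}$.

By \cite[Theorem 2.1.2]{ET}, there is a 1-form $\nu$ with
\begin{equation}\label{eq_linear}
\hat\lambda\wedge d\nu+\nu\wedge d\hat\lambda>0 .
\end{equation}
For small $s>0$, the \emph{linear deformation} $\xi_+=\ker(\hat\lambda+s\nu)$ is a positive contact structure on $Y$. The same construction on $-Y$ gives a positive contact structure $\xi_-$ on $-Y$. We orient both plane fields like $\cF$. Let $c(Y,\xi)\in\Hto_\bullet(-Y)/\{\pm1\}$ denote the contact invariant of \cite[Section 6.3]{KMOS}, with signs as in \cite[Section 5]{Zh}. The relation between $c_\pm(\cF)$ and these classes was left open in \cite[Section 1.2]{Zh}.

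\begin{thm}\label{thm_foliation}
We have $c_-(\cF)=c(Y,\xi_+)$ and $c_+(\cF)=c(-Y,\xi_-)$. Moreover, the ends that define $c_\pm(\cF)$ fall under case (3) of Theorem \ref{thm_main}.
\end{thm}

The proof deforms the end of $\cF$ to a cone. The primitives are not uniformly bounded along the deformation, so case (1) of Theorem \ref{thm_main} is the one we use.

\section{The Seiberg-Witten equations}
This section recalls the equations and proves some local estimates. Our conventions are those of \cite{KM07}, and Hermitian products are linear in the first variable.

\subsection{Perturbed Seiberg-Witten equations}
Fix disjoint collar extensions $M_c'$, $M_s'$ of the ends, and a cut-off function $\eta:X\to[0,1]$ that is supported in $M_c'\cup M_s'$ and equals $1$ on $M_c\cup M_s$. Let $\hat\tau$ be a smooth section of $i\mathfrak{su}(\bS^+)$ supported outside $M_c'\cup M_s'$. Let $\mathfrak q$ be a tame perturbation on $Y$, and let $\hat{\mathfrak q}$ be the induced perturbation on $M_c'$. Tameness \cite[Definition 10.5.1]{KM07} includes the bound
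\begin{equation}\label{eq_tame}
\|\mathfrak q(B,\Psi)\|_{L^2(Y)}\le C(\|\Psi\|_{L^2(Y)}+1).
\end{equation}
On $M_s'$ put $\hat u=(\rho(F^+_{A_0^t})-r(\Phi_0\Phi_0^*)_0,\,0)$. The equations are
\begin{equation}\label{SW}
\big(\rho(F_{A^t}^+)-(\phi\phi^*)_0,\ D_A\phi\big)=\eta\,\hat{\mathfrak q}(A,\phi)+\eta\,\hat u+(\hat\tau,0).
\end{equation}
Write $\psi=\alpha+\beta$, $F=F_a$ and $w=1-|\alpha|^2$. On $M=M_s$, the equations become
\begin{equation}\label{SWend}
D_A\psi=0,\qquad \rho(F^+)=\frac r2\big((\psi\psi^*)_0-(\Phi_0\Phi_0^*)_0\big).
\end{equation}
Since $(\Phi_0\Phi_0^*)_0=\frac i4\rho(\omega)$, the second equation says
\begin{equation}\label{eq_components}
*(iF\wedge\omega)=\frac r4(w+|\beta|^2),\qquad F^{0,2}=\frac r4\bar\alpha\beta .
\end{equation}

From now on $z,z_i,r_0$ denote positive constants that depend only on the bounds of $M$. The values of $z$ and $r_0$ may increase from line to line. Fix $\iota\le1/4$, also depending only on the bounds, such that in normal coordinates of radius $\iota$ around any point of $\{d\ge1/2\}$ the metric is uniformly close to the Euclidean one.

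\subsection{Local estimates}
\begin{lem}\label{lem_identities}
Let $(A,\psi)$ solve \eqref{SWend}. Let $\mathcal R=\frac14\mathrm{scal}+\frac12\rho(F^+_{A_0^t})$ and
$$q=\frac2r|F^-|+\frac1{2\sqrt2}(|\psi|^2-1).$$
Then the following hold, the last one in the weak sense:
\begin{gather}
\nabla_A^*\nabla_A\psi+\frac r4(|\psi|^2-1)\alpha+\frac r4(|\psi|^2+1)\beta+\mathcal R\psi=0,\label{eq_weitz}\\
d^*d|\psi|^2+2|\nabla_A\psi|^2\le\frac r2|\psi|^2(1-|\psi|^2)+z|\psi|^2,\label{eq_psi}\\
d^*(iF)=\frac r2\im\langle\nabla_A\psi,\psi\rangle,\label{eq_current}\\
d^*dq+\frac r2|\psi|^2q\le z\big(r^{-1}|F^-|+|\psi|^2\big).\label{eq_q}
\end{gather}
\end{lem}
\begin{proof}
Equation \eqref{eq_weitz} is the Weitzenb\"ock formula, and pairing it with $\psi$ gives \eqref{eq_psi}.

Let $\gamma_k$ be the Clifford matrices of an orthonormal coframe. The self-dual form $\sigma$ with $\rho(\sigma)=(\psi\psi^*)_0$ has components $\sigma_{kl}=-\frac14\langle\gamma_k\gamma_l\psi,\psi\rangle$ for $k\neq l$. The Dirac equation gives $\sum_{k\ne l}\gamma_k\gamma_l\nabla_{A,k}\psi=-\nabla_{A,l}\psi$ for each $l$. Hence $d^*\sigma=-\frac i2\im\langle\nabla_A\psi,\psi\rangle$. As $d^*F=2d^*F^+$ and $d^*\omega=0$, this proves \eqref{eq_current}.

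Applying $d$ to \eqref{eq_current}, we obtain
$$(dd^*+d^*d)(iF)+\frac r2|\psi|^2\,iF=\frac r2\sum_\xi\im(\bar\xi\wedge\xi)+O(r|\psi|^2),$$
where $\xi$ runs over the two components of $\nabla_A\psi$. Each $\im(\bar\xi\wedge\xi)$ is decomposable and has norm at most $|\xi|^2$, so its anti-self-dual part has norm at most $|\xi|^2/\sqrt2$. By the Bochner formula and Kato's inequality,
$$d^*d|F^-|+\frac r2|\psi|^2|F^-|\le\frac r{2\sqrt2}|\nabla_A\psi|^2+z|F^-|+zr|\psi|^2 .$$
Together with \eqref{eq_psi}, this gives \eqref{eq_q}.
\end{proof}

\begin{lem}\label{lem_C0}
Let $r\ge2$, let $(A,\psi)$ solve \eqref{SWend}, and let $d(x)\ge1/2$. Then on $B'=B_x(\iota/2)$,
$$|\psi|\le z,\qquad \int_{B'}|\nabla_A\psi|^2\le zr,\qquad |F|\le z\big(r+\|F\|_{L^2(B_x(\iota))}\big).$$
For solutions of \eqref{SW}, the same estimates hold on small balls in $M_s'$ near $\{d\le 1/2\}$, with constants that also depend on $\eta$ and on the geometry of the collar.
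\end{lem}
\begin{proof}
Let $\chi$ be a cut-off function on the ball. At a positive maximum of $\chi^2|\psi|^2$, inequality \eqref{eq_psi} gives $r\chi^2|\psi|^4\le zr|\psi|^2$. This proves the first estimate, on a slightly larger ball. Integrating \eqref{eq_psi} against a cut-off function proves the second. By \eqref{eq_q}, the function $q'=\max\{q,1\}$ satisfies $d^*dq'\le zq'$. The mean value inequality \cite[Theorem 8.17]{GT} now bounds $F^-$, and \eqref{eq_components} bounds $F^+$.

On $M_s'$, inequality \eqref{eq_psi} still holds because $0\le\eta\le1$. Equation \eqref{eq_current} acquires a term that is independent of the solution and has $C^1$ norm $O(r)$. This only adds a constant to the right side of \eqref{eq_q}, so the same proof applies.
\end{proof}

\section{Exponential decay of $E_r(A,\phi)$}\label{sec_decay}
This section proves part (1) of Theorem \ref{thm_local}. Let $(A,\psi)$ be any solution of \eqref{SWend} on $M$ with $r\ge r_0$, and let $\epsilon=\sqrt{2/r}$.

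Replace $(g,\omega)$ by $(\epsilon^{-2}g,\epsilon^{-2}\omega)$. Then $(A,\psi)$ solves \eqref{SWend} with $r=2$, the curvature tensor is $O(\epsilon^2)$, and $\nabla\omega=O(\epsilon)$. \emph{Until the end of Section \ref{subsec_convex}, the form $\omega$ and all norms, balls and integrals are the rescaled ones, unless they carry the subscript $g$. The functions $d$ and $\delta$ are always measured with $g$.}

\subsection{An energy inequality}
Write $\nabla_A=\nabla+B$, where $\nabla$ preserves the splitting of $\bS^+$ and $B$ is off-diagonal. The tensor $B$ is linear in $\nabla\omega$. Equation \eqref{eq_current} for the solution $(A_0,\Phi_0)$ shows that $\nabla_{A_0}\Phi_0\perp\Phi_0$, so $\nabla\alpha=\nabla_a\alpha$. Equation \eqref{eq_weitz} takes the form
\begin{equation}\label{eq_diag}
\nabla^*\nabla\psi+\tfrac12(|\psi|^2-1)\alpha+\tfrac12(|\psi|^2+1)\beta=P_1\cdot\nabla\psi+P_0\beta .
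\end{equation}
Here $P_0,P_1$ are independent of the solution and are $O(\epsilon)$ with all derivatives. There is no term $P_0\alpha$, again because $(A_0,\Phi_0)$ is a solution. Put
$$\fre=w^2+|\beta|^2+|\nabla\alpha|^2+|\nabla\beta|^2,\qquad \cA(U)=\epsilon^2\int_U\fre ,$$
so that $\cA=\cA(M)$.

\begin{lem}\label{lem_regular}
Let $d(x)\ge1$. Then $|\psi|\le z$ on $B_x(4)$ and $\int_{B_x(4)}\fre\le z$. If $|F|\le\Lambda$ on $B_x(2)$, then in some gauge $(a,\psi)$ is bounded in $C^k(B_x(1))$ in terms of $k$, $\Lambda$ and the bounds of $M$. If $B_x(4)\cap Z=\emptyset$, then $|F|\le z$ on $B_x(2)$.
\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem_C0} for the rescaled metric. The second is elliptic bootstrapping in Coulomb gauge. For the third, take the gauge $\alpha>0$, in which $|a|\le2|\nabla\alpha|$. For a cut-off function $\chi$ on $B_x(4)$, Stokes' theorem applied to $\chi^2da\wedge da$ gives
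$$\int\chi^2|F|^2\le2\int\chi^2|F^+|^2+z\int\chi|d\chi|\,|a|\,|F| .$$
Therefore $\|F\|_{L^2(B_x(3))}\le z$, and Lemma \ref{lem_C0} applies.
\end{proof}

Fix a smooth function $f>0$ on $[0,\infty)$ such that $\varsigma(s)=sf(s)$ is non-decreasing and equals $1$ for $s\ge1/4$. Evaluate $f$ and $\varsigma$ at $|\alpha|^2$, let $j=\im(\bar\alpha\nabla\alpha)$, and define
\begin{equation}\label{eq_Theta}
\Theta=iF+d(fj)=(1-\varsigma)\,iF+\varsigma'\im(\overline{\nabla\alpha}\wedge\nabla\alpha).
\end{equation}
The second equality follows from $dj=-|\alpha|^2iF+\im(\overline{\nabla\alpha}\wedge\nabla\alpha)$. Thus $\Theta$ is a closed 2-form supported in $Z$.

\begin{lem}\label{lem_energy}
For every Lipschitz function $\chi\ge0$ with compact support in $\{d\ge1\}$,
\begin{equation}\label{eq_energy}
\int\chi\,\fre\le4\int\chi\,\Theta\wedge\omega+z_0\int|d\chi|\,\fre .
\end{equation}
\end{lem}
\begin{proof}
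We have $*(\im(\overline{\nabla\alpha}\wedge\nabla\alpha)\wedge\omega)=|\partial_a\alpha|^2-|\bar\partial_a\alpha|^2$. Hence by \eqref{eq_components},
$$*\big((iF+dj)\wedge\omega\big)=\tfrac12w(w+|\beta|^2)+|\nabla\alpha|^2-2|\bar\partial_a\alpha|^2 .$$
The Dirac equation gives
\begin{equation}\label{eq_dbar}
2|\bar\partial_a\alpha|^2=|D_A\beta|^2\le4|\nabla\beta|^2+z\epsilon^2|\beta|^2 .
\end{equation}
Pairing \eqref{eq_diag} with $\beta$ gives
$$-\tfrac12d^*d|\beta|^2\ge|\nabla\beta|^2+\tfrac12(1+|\psi|^2)|\beta|^2-z\epsilon\,\fre .$$
Add five times this inequality to the first identity, and use $w\ge-|\psi|^2$. For small $\epsilon$ we obtain
$$\tfrac14\fre\le *\big((iF+dj)\wedge\omega\big)-\tfrac52d^*d|\beta|^2 .$$
Now $iF+dj=\Theta+d((1-f)j)$. Moreover $|(1-f)j|\le z|w||\nabla\alpha|\le z\fre$ and $|d|\beta|^2|\le\fre$. Multiplying by $\chi$ and integrating by parts proves the lemma.
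\end{proof}

\begin{lem}\label{lem_agmon}
Let $S$ be a nonempty compact set and let $R\ge2$. Suppose that the open $R$-neighborhood $N$ of $S$ lies in $\{d\ge1\}$ and that $N\cap Z\subset S$. Let $n$ be the cardinality of a maximal subset of $S$ with mutual distances at least $2$. Then, with $\kappa=1/(2z_0)$,
$$\int_{\{\dist(\cdot,S)\le1\}}\fre\le z\Big(\int_S\Theta\wedge\omega\Big)_++z\,n\,e^{-\kappa R/2}.$$
\end{lem}
\begin{proof}
Take $\chi=(e^{-\kappa\dist(\cdot,S)}-e^{-\kappa R})_+$. Then $2z_0|d\chi|\le\chi+e^{-\kappa R}$ on $N$, so \eqref{eq_energy} gives
$$\int\chi\,\fre\le8(1-e^{-\kappa R})\int_S\Theta\wedge\omega+e^{-\kappa R}\int_N\fre .$$
The set $N$ is covered by $n$ balls of radius $R+2$. By Lemma \ref{lem_regular} and volume comparison, $\int_N\fre\le znR^4e^{z\epsilon R}\le zne^{\kappa R/2}$.
\end{proof}

\subsection{The decay rate}
\begin{proof}[Proof of Theorem \ref{thm_local}(1)]
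Outside $Z$, take the gauge $\alpha>0$. Write $\alpha=1+u$, $a=ib$, and $v=(u,\beta,b)$. Let $\nabla_0$ be the connection $\nabla$ for $a=0$, coupled with the Levi-Civita connection.

\paragraph{\bf Step 1: Smallness.}
Suppose $\delta(x)\ge2$. We have $|v|^2\le z\fre$ near $x$, so Lemma \ref{lem_agmon} with $S=\{x\}$ and $R=1/\epsilon$ gives $\|v\|^2_{L^2(B_x(1))}\le ze^{-\kappa/(2\epsilon)}$. By Lemma \ref{lem_regular}, $v$ is bounded in every $C^k(B_x(1))$. By interpolation, for $r_0$ large,
\begin{equation}\label{eq_small}
\|v\|_{C^3}\le\epsilon\quad\text{on }\{\delta\ge2\}.
\end{equation}

\paragraph{\bf Step 2: The linearized system.}
Let $\equiv$ denote equality modulo polynomials in $v,\nabla_0v,\nabla_0^2v$ without constant term, whose linear coefficients are $O(\epsilon)$ and whose other coefficients are bounded, in each case with all derivatives. The real and imaginary parts of the first component of \eqref{eq_diag}, its second component, and \eqref{eq_current} give respectively
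$$d^*du+u\equiv0,\qquad d^*b\equiv0,\qquad\nabla_0^*\nabla_0\beta+\beta\equiv0,\qquad d^*db+b\equiv0 .$$
The omitted terms here involve only $v$ and $\nabla_0v$, so also $dd^*b\equiv0$. By the Bochner formula and \eqref{eq_small}, on $\{\delta\ge2\}$ we have
$$\nabla_0^*\nabla_0v+v=Q_0v+Q_1\nabla_0v+Q_2\nabla_0^2v,\qquad\|Q_k\|_{C^1}\le z\epsilon .$$
The Schauder estimates for this linear system give $|\nabla_0^kv|(y)\le z\sup_{B_y(1)}|v|$ for $k\le2$, whenever $B_y(1)\subset\{\delta\ge2\}$. If also $v(y)\neq0$, then Kato's inequality gives
\begin{equation}\label{eq_kato}
(d^*d|v|+|v|)(y)\le z\epsilon\sup_{B_y(1)}|v| .
\end{equation}

\paragraph{\bf Step 3: The maximum principle.}
Let $4\le\delta_0\le\delta(x)$ with $\delta_0$ finite, and let $R=(\delta_0-2)/\epsilon-1$. Let $\ell$ be the distance to $x$, and put
$$W=\exp\big(k\sqrt{\ell^2+\epsilon^{-2}}\big),\qquad k=1-z_1\epsilon\in[1/2,1].$$
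The Laplacian comparison theorem gives $-d^*d\ell\le3/\ell+z\epsilon$ in the barrier sense. Hence $d^*dW\ge-(k^2+z\epsilon)W$ in the same sense.

Suppose that $|v|/W$ attains a positive maximum over $B_x(R+1)$ at a point $y\in B_x(R)$. Then $d^*d|v|\ge-(k^2+z\epsilon)|v|$ at $y$, and $\sup_{B_y(1)}|v|\le3|v(y)|$. By \eqref{eq_kato}, $1-k^2\le z\epsilon$ with $z$ independent of $z_1$. This is false for large $z_1$. Therefore $|v|\le\epsilon e^{-kR}W$ on $B_x(R+1)$. It follows that
$$E_r(x)\le z\epsilon^{-4}\sup_{B_x(1)}|v|^2\le z\epsilon^{-2}e^{-2k(\delta_0-3)/\epsilon}\le e^{-2k(\delta_0-4)/\epsilon}.$$
Since $2k/\epsilon=\sqrt{2r}-2z_1$, this is the desired estimate.
\end{proof}

\section{Uniform exponential decay of $E_r(A,\phi)$}
This section locates $Z$ and proves Theorem \ref{thm_main}. In the first two subsections we assume $|F|_g\le\Lambda r$ and $\cA<\infty$, and $C,c,c_0$ denote positive constants that may depend on $\Lambda$. By Lemma \ref{lem_regular}, at every $y\in Z$ with $d(y)\ge1$ we have
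\begin{equation}\label{eq_onZ}
|\Theta(y)|\le C,\qquad \fre\ge c\ \text{ on }B_y(c),\qquad\int_{B_y(1)}\fre\ge c_0 .
\end{equation}

\subsection{The position of $Z$}
\begin{lem}\label{lem_density}
If $x\in Z$ and $d(x)\ge2$, then $\cA(B_x(\iota/\epsilon))\ge c$.
\end{lem}
\begin{proof}
For integers $0\le k\le\iota/(4\epsilon)$, let $T_k=\int_{B_x(3k+1)}\fre$ and $S_k=T_{k+1}-T_k$. Take a smooth $\chi$ with values in $[0,1]$ and $|d\chi|\le2$, equal to $1$ on $B_x(3k+2)$ and to $0$ outside $B_x(3k+3)$.

The 3-form $d\chi\wedge\Theta$ is closed. Choose a maximal subset of its support with mutual distances at least $2$. By \eqref{eq_onZ}, this set has $n\le S_k/c_0$ points. The open balls of radius $2$ around them cover the support. Each connected component $U$ of their union has diameter at most $4n$.

In normal coordinates on $B_x(\iota/\epsilon)$, the Poincar\'e lemma gives a primitive $\vartheta$ of $\omega$ whose coefficients have first derivatives bounded by $z$. For each $U$ there is thus a 1-form $\vartheta_U$ with constant coefficients such that $|\vartheta-\vartheta_U|\le zn$ on $U$. Since $\vartheta_U$ is exact, $\int_Ud\chi\wedge\Theta\wedge\vartheta_U=0$. Therefore
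$$\Big|\int\chi\,\Theta\wedge\omega\Big|=\Big|\sum_U\int_Ud\chi\wedge\Theta\wedge(\vartheta-\vartheta_U)\Big|\le Cn^2 .$$
By \eqref{eq_energy}, $T_k\le C(S_k^2+S_k)$. As $T_k\ge c_0$, this implies $S_k\ge c\sqrt{T_k}$, and then $\sqrt{T_{k+1}}\ge\sqrt{T_k}+c$. Summing over $k$ gives $\int_{B_x(\iota/\epsilon)}\fre\ge c\epsilon^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}(2)--(4)]
Part (2) follows from Lemma \ref{lem_density} by taking a maximal disjoint family of such balls. In particular $Z$ is compact. Since $\fre$ is integrable, \eqref{eq_energy} now extends to all bounded Lipschitz functions $\chi\ge0$ supported in $\{d\ge1\}$.

For (3), apply Lemma \ref{lem_agmon} to $S=Z_1$. Its left side is at least $c_0n$. If the separation is so large that $ze^{-\kappa R/2}<c_0$, then $\int_{Z_1}\Theta\wedge\omega>0$. The restriction of $\Theta$ to $Z_1$, extended by zero, is a smooth closed form with compact support. So $\omega$ cannot be exact near $Z_1$.

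Suppose $\omega$ is exact. By (3), $d$ is finite on $Z$, and the set $d(Z)\cup\{0\}$ has no gap longer than $C$. By (2), this set is covered by $1+C\cA$ intervals of length $2$. This proves the first bound in (4).

Finally, suppose $\omega_g=d\theta$ with $\theta$ bounded. For $s\ge1$ let $T(s)=\cA(\{d\ge s\})$ and $\chi=\min\{1,(d-s)_+\}$. By Stokes' theorem and \eqref{eq_onZ},
$$\Big|\int\chi\,\Theta\wedge\omega\Big|=\epsilon^{-2}\Big|\int d\chi\wedge\Theta\wedge\theta\Big|\le C\sup|\theta|_g\int_{\{s\le d<s+1\}}\fre .$$
So \eqref{eq_energy} gives $T(s+1)\le K(T(s)-T(s+1))$ with $K=C(1+\sup|\theta|_g)$. Hence
\begin{equation}\label{eq_tail}
T(s)\le(1+1/K)^{2-s}\,\cA .
\end{equation}
By Lemma \ref{lem_density}, $T(s)\ge c$ if $Z$ meets $\{d\ge s+1\}$. This proves the second bound.
\end{proof}

\subsection{Convex ends}\label{subsec_convex}
We first show that $\Theta$ is almost a positive form wherever the average of $\fre$ is small.

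\begin{lem}\label{lem_positive}
Let $x\in Z$ with $d(x)\ge2$, let $0<h\le\iota$, and let $m=\epsilon^4\int_{B_x(2h/\epsilon)}\fre$. Then $\Theta(x)$ is within distance $Ch^{-1}m^{1/4}$ of a non-negative $(1,1)$-form.
\end{lem}
\begin{proof}
By \eqref{eq_onZ}, $m\ge c\min\{h,\epsilon\}^4$. So the claim is trivial if $h<\epsilon$. For $h\ge\epsilon$, errors of size $C\epsilon$ are allowed.

By \eqref{eq_diag} and Lemma \ref{lem_regular}, $d^*d|\beta|+\frac12|\beta|\le C\epsilon$ on $\{d\ge1\}$. For $y\in B_x(1)$, comparison with $C\epsilon+C\epsilon^2\dist(\cdot,y)^2$ on $B_y(\iota/\epsilon)$ gives $|\beta(y)|\le C\epsilon$. Interior estimates for the second component of \eqref{eq_diag} then give $|\nabla\beta(x)|\le C\epsilon$. By \eqref{eq_dbar} and \eqref{eq_components}, at $x$ we have
$$\im(\overline{\nabla\alpha}\wedge\nabla\alpha)=\im(\overline{\partial_a\alpha}\wedge\partial_a\alpha)+O(\epsilon),\qquad iF=\frac w4\omega+iF^-+O(\epsilon).$$
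The form $\im(\overline{\partial_a\alpha}\wedge\partial_a\alpha)$ is non-negative of type $(1,1)$. So is $(\frac w4+\frac{q_+}{\sqrt2})\omega+iF^-$, because $|F^-|\le q+\frac w{2\sqrt2}$. By \eqref{eq_Theta}, it remains to bound $q(x)$ from above.

Since $F\alpha$ is the skew part of $\nabla^2\alpha$, we have $|F|\le C(|w|+|\nabla^2\alpha|)$. Interpolation with the $C^k$ bounds of Lemma \ref{lem_regular} gives
$$(|F|+|q|)(y)\le C\Big(\int_{B_y(1)}\fre\Big)^{1/4}\qquad\text{for } d(y)\ge1 .$$
Integrating the fourth power shows that, for the metric $g$, the functions $q$ and $r^{-1}|F|_g$ have $L^4$ norm at most $Cm^{1/4}$ on the ball of radius $h$ around $x$. By \eqref{eq_q}, the function $q'=(q-z\epsilon^2)_+$ satisfies $(d^*dq')_g\le zr^{-1}|F|_g$. Hence $q'(x)\le Ch^{-1}m^{1/4}$ by \cite[Theorem 8.17]{GT}.
\end{proof}

\begin{prop}\label{prop_convex}
Suppose that $M$ is convex, that $\omega_g=d\theta$ with $\theta$ bounded, and that $\cA\le\Lambda r$. Then $d\le C$ on $Z$, where $C$ depends only on $M$, $\theta$, $\varphi$ and $\Lambda$.
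\end{prop}
\begin{proof}
We use De Giorgi's iteration. By Theorem \ref{thm_local}(4), components without boundary can be discarded. Scale $\varphi$ so that $|d\varphi|_g\le1/2$, and let $m(s)=\epsilon^4\int_{\{\varphi\ge s\}}\fre$. Since $\varphi\le C+d$, inequality \eqref{eq_tail} gives $m(s)\le Ce^{-cs}$. Consider only $s$ so large that $d\ge2$ and $dd^c\varphi(v,Jv)\ge c|v|_g^2$ on $\{\varphi\ge s\}$.

Let $0<h\le\iota$. Let $\chi$ be a non-decreasing function of $\varphi$ with $\chi'\le2/h$, equal to $0$ for $\varphi\le s+h$ and to $1$ for $\varphi\ge s+2h$. The form
$$\sigma=\epsilon^{-2}d(\chi\,d^c\varphi)-c\chi\,\omega=\chi(\epsilon^{-2}dd^c\varphi-c\,\omega)+\epsilon^{-2}\chi'\,d\varphi\wedge d^c\varphi$$
is non-negative on complex lines, and $|\sigma|\le C/h$. Its wedge product with a non-negative $(1,1)$-form is therefore non-negative. Since $\Theta$ is closed and has compact support, Lemma \ref{lem_positive} gives
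$$c\int\chi\,\Theta\wedge\omega=-\int\Theta\wedge\sigma\le Ch^{-2}m(s)^{1/4}\Vol(Z\cap\{\varphi\ge s\})\le C\epsilon^{-4}h^{-2}m(s)^{5/4}.$$
By \eqref{eq_energy},
$$m(s+2h)\le Ch^{-2}m(s)^{5/4}+C\epsilon h^{-1}m(s).$$

Suppose that $Z$ meets $\{\varphi\ge s_0+2\}$. Then $m(s)\ge c_0\epsilon^4$ for $s\le s_0+1$, so the last term can be absorbed in the previous one. Let $s_{k+1}=s_k+2^{1-k}\iota$. Then $s_k\le s_0+1$, and
$$m(s_{k+1})\le C_14^km(s_k)^{5/4}$$
with $C_1$ independent of $s_0$. Choose $s_0$, independently of $r$ and the solution, such that $C_1m(s_0)^{1/4}\le2^{-8}$. By induction $m(s_k)\le2^{-8k}m(s_0)$, which contradicts $m(s_k)\ge c_0\epsilon^4$. Hence $Z$ lies in the fixed compact set $\{\varphi\le s_0+2\}$.
\end{proof}

\subsection{Uniform energy bound}
We return to the manifold $X$ and the original metric. Extend $A_0$ over $X$ so that it is translation invariant on $M_c$, and let $a=A-A_0$ and $F=da$ on all of $X$. Let $\lambda_1$ be the least absolute value of a nonzero eigenvalue of $*d$ on 1-forms on $Y$. Let $\zeta=e^{\lambda_1t/2}$ on $M_c$, and $\zeta=1$ elsewhere.

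\begin{prop}\label{prop_energy}
Suppose $\omega=d\theta$ on $M_s$. For $r\ge r_0$, every solution in $\mathcal C(X,\frs)$ satisfies
$$I:=\int_X\zeta|F|^2\le Cr^2,\qquad \int_{X-M_s}\zeta|\phi|^4\le Cr^2,\qquad\cA\le Cr .$$
The constant $C$ depends only on the bounds of $M_s$ and on the data over $X-\{d>2\}$. It is uniform when these data vary in a $C^\infty$-compact family with fixed cylindrical end.
\end{prop}
\begin{proof}
Since $\int_{M_s}E_r<\infty$, Lemma \ref{lem_C0} shows that $\psi$ and $F$ are bounded on $M_s$, and that $\cA<\infty$. By Theorem \ref{thm_local}(2), $Z$ is compact.

\paragraph{\bf Step 1: The self-dual part outside $M_s$.}
Let $\mu=(\mu^0,\mu^1)$ be the right side of \eqref{SW}. For $0<s<1/2$, let $\chi=(1-d)_+$ on $M_s$, and $\chi=(\zeta^{1/4}-s)_+/(1-s)$ elsewhere. By \eqref{eq_tame},
$$\int\chi^4|\mu|^2\le C\Big(r^2+\int\chi^4|\phi|^2\Big).$$
The Weitzenb\"ock formula for the compactly supported spinor $\chi^2\phi$ gives
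$$\frac14\int\chi^4|\phi|^4\le\int|\chi^2\mu^1+2\chi\rho(d\chi)\phi|^2+C\int\chi^4(1+|\mu^0|)|\phi|^2 .$$
Since $\int(\chi^4+|d\chi|^4)\le C$, Young's inequality yields $\int\chi^4(|\phi|^4+|\mu|^2)\le Cr^2$. Letting $s\to0$, we obtain
\begin{equation}\label{eq_outside}
\int_{X-M_s}\zeta\,(|\phi|^4+|F^+|^2)\le Cr^2 .
\end{equation}
On $M_c$, the form $F$ is determined by $F^+$ and by its restrictions to the slices, and these restrictions are bounded. Hence $I<\infty$.

\paragraph{\bf Step 2: The anti-self-dual part.}
Let $\chi_0$ be a smooth cut-off function that is supported in $\{d\ge1\}$ and equals $1$ on $\{d\ge2\}$. Put $G=iF$, $\gamma=\chi_0fj$ and $G'=G+d\gamma$. For $t\le0$ let $X_t=X-(-\infty,t)\times Y$.

The form $G'$ equals $\Theta$ on $\{d\ge2\}$, so it has compact support in $X_t$. The 3-form $\gamma\wedge(G+G')$ and its differential $G'\wedge G'-G\wedge G$ are integrable and supported in $\{d\ge1\}$. By completeness, the differential has integral zero. Stokes' theorem for $G'=d(ia+\gamma)$ now gives
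$$\Big|\int_{X_t}G\wedge G\Big|=\Big|\int_{\{t\}\times Y}a\wedge da\Big|\le\frac1{\lambda_1}\int_{\{t\}\times Y}|F|^2 .$$
Multiply by $\frac{\lambda_1}2e^{\lambda_1t/2}$ and integrate over $t\le0$. This gives $|\int\zeta\,G\wedge G|\le I/2$. If $M_c$ is empty, the same argument shows that this integral is zero. Since $G\wedge G=(|F^+|^2-|F^-|^2)\,d\!\Vol$, we conclude from \eqref{eq_outside} and \eqref{eq_components} that
$$I\le4\int\zeta|F^+|^2\le C(r^2+r\cA).$$

\paragraph{\bf Step 3: The bound on $\cA$.}
Lemma \ref{lem_C0} gives $\cA(\{d\le2\})\le Cr$. Apply \eqref{eq_energy} to $\chi_0$, and use $|\Theta|\le z(|F|+|\nabla\alpha|^2)$. In the original metric, the result is
$$\cA\le Cr+4\Big|\int d\chi_0\wedge\Theta\wedge\theta\Big|\le C(r+I^{1/2}).$$
Thus $I\le C(r^2+rI^{1/2})$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_energy} and Lemma \ref{lem_C0}, we have $|\psi|\le C$ and $|F|\le Cr$ on a fixed neighborhood of $M_s$. Bootstrapping on balls of radius comparable to $r^{-1/2}$ gives $|\nabla_A\psi|^2\le Cr$. Hence $E_r\le Cr^2$ on $M_s$.

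Since $\cA\le Cr$, Theorem \ref{thm_local}(4) and Proposition \ref{prop_convex} show that $d\le D-4$ on $Z\cup\partial M_s$, with $D$ as stated in each of the three cases. Therefore $\delta-4\ge d-D$, and Theorem \ref{thm_local}(1) gives \eqref{eq_main} on $\{d\ge D\}$.
\end{proof}

\begin{rmk}\label{rmk_uniform}
The proof shows that in case (1), the constant $C$ has the uniformity stated in Proposition \ref{prop_energy}.
\end{rmk}

\section{Floer chains from exact SBG structures}
In this section $X=\bR\times Y$ with $Y$ connected. The end $M_c=(-\infty,-1]\times Y$ is cylindrical, and $M_s=[1,\infty)\times Y$ has an exact SBG structure. Up to isomorphism, there is only one $\spinc$ structure on $X$ that restricts to the canonical one.

Let $\mathfrak q$ be admissible in the sense of \cite[Definition 22.1.1]{KM07}, and let $\hat\tau$ be generic. For a generator $[\fra]$ of the Floer complex $\check C_*(-Y)$, let $\cM_0(X,[\fra])$ be the zero-dimensional part of the moduli space of solutions asymptotic to $[\fra]$. Following \cite[Section 6.3]{KMOS} and \cite[Section 5]{Zh}, define
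$$c(X)=\Big[\sum_{[\fra]}\#\cM_0(X,[\fra])\,[\fra]\Big]\in\Hto_\bullet(-Y)/\{\pm1\}.$$
The arguments given there show that this sum is a cycle, and that its class is independent of the choices made on $X-M_s$. They need a bound on $\theta$ only to obtain uniform decay. By Theorem \ref{thm_main} and Remark \ref{rmk_uniform}, they apply to every exact SBG structure.

The next result compares ends that are close only on compact sets. Its proof follows the gluing scheme of \cite{MR,Ech} and the excision argument of \cite[Section 7.1]{DK}.

\begin{prop}\label{prop_continuity}
Let $X_n=(X,g_n,\theta_n)$, for $1\le n\le\infty$, be structures as above, with the same cylindrical end and with common bounds on $M_s$. Suppose $(g_n,\theta_n)\to(g_\infty,\theta_\infty)$ in $C^\infty_{loc}$, and fix $r\ge r_0$. Then $c(X_n)=c(X_\infty)$ for all large $n$.
\end{prop}
\begin{proof}
Identify the spinor bundles so that $\rho$, $A_0$, $\Phi_0$ converge in $C^\infty_{loc}$. Choose $\hat\tau$ so that the moduli spaces of all the $X_n$, including $X_\infty$, are regular.

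Fix $k\ge4$. We work with configurations that differ from $\gamma_0=(A_0,\sqrt r\Phi_0)$ by an $L^2_k$ section on $M_s$. On $M_c$ we use the blown-up $L^2_k$ spaces of \cite[Sections 13, 14]{KM07}, which do not depend on $n$. We say that $\gamma_n\to\gamma$ \emph{strongly} if the following two conditions hold:
\begin{itemize}
\item the convergence holds in $L^2_k$ on $\{t\le T\}$ for each $T$;
\item the $L^2_k$ norm of $\gamma_n-\gamma_0$ on $\{t\ge T\}$ tends to zero as $T\to\infty$, uniformly in $n$.
\end{itemize}

\paragraph{\bf Step 1: The linear theory.}
Suppose $\gamma_n\to\gamma_\infty$ strongly, and let $\cD_n$ be the linearization at $\gamma_n$, together with gauge fixing. In the rescaled metric, we normalize the operator at $\gamma_0$ to be
$$\cD(b,\dot\psi)=\big(-d^*b+\im\dot\alpha,\ \ \sqrt2\,(i\,d^+b-\dot\sigma),\ \ D_{A_0}\dot\psi+i\rho(b)\Phi_0\big),$$
where $\rho(\dot\sigma)=(\dot\psi\Phi_0^*+\Phi_0\dot\psi^*)_0$. On $\bC^2$, integration by parts gives $\cD^*\cD=\nabla^*\nabla+1$. The full symbol is a square matrix, so the same formula holds for $\cD\cD^*$. On $M_s$, both formulas hold up to lower order terms with coefficients $O(\epsilon)$.

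Hence there are $T_0$ and $C$, independent of large $n$, such that
\begin{equation}\label{eq_coercive}
\|v\|_{L^2_k}\le C\|\cD_nv\|_{L^2_{k-1}}\quad\text{for $v$ supported in }\{t\ge T_0\},
\end{equation}
and likewise for the adjoint. The corresponding estimates far along $M_c$ hold because $[\fra]$ is nondegenerate. So the operators $\cD_n$ are Fredholm.

Let $v_n$ be a bounded sequence with $\cD_nv_n\to0$. Apply \eqref{eq_coercive} to $\chi v_n$, where $d\chi$ is compactly supported and small with its derivatives. This shows that the tails of $v_n$ are uniformly small. So a subsequence converges, without loss of norm, to an element of $\ker\cD_\infty$. The same holds for the adjoints.

Stabilize $\cD_\infty$ to a surjective operator by adding finitely many compactly supported sections. The argument above applies to the stabilized operators. It shows that for large $n$ they have uniformly bounded right inverses, and that cutting off and projecting identifies their kernels with the limiting kernel. Thus the indices agree and the determinant lines are identified, continuously over compact families of configurations. If $\cD_\infty$ is invertible, then the $\cD_n$ have uniformly bounded inverses.

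By additivity of the index along $M_c$, for large $n$ all formal dimensions on $X_n$ and $X_\infty$ agree. In particular, only the finitely many generators $[\fra]$ of one grading can contribute. Fix one of them.

\paragraph{\bf Step 2: Compactness.}
Let $[\gamma_n]\in\cM_0(X_n,[\fra])$. By Theorem \ref{thm_main}(1) and Remark \ref{rmk_uniform}, $|\alpha_n|>1/2$ on a fixed set $\{t\ge T_1\}$. The gauge $\alpha_n>0$ on this set extends over $X$. In this gauge the $L^2_k$ tails are uniformly small. Indeed, \eqref{eq_main} and interpolation bound the derivatives of $\gamma_n-\gamma_0$ up to order $k$ by $Ce^{-\sqrt r\,d/4}$, while volume grows at most like $e^{zd}$.

Proposition \ref{prop_energy} and the Weitzenb\"ock formula bound the analytic energy on compact sets. By \cite[Theorems 5.2.1, 10.7.1]{KM07}, a subsequence converges on compact sets up to gauge. The vanishing of the index then fixes the homotopy class of $\gamma_n|_{M_c}$ up to loops of zero spectral flow. The Chern-Simons-Dirac functional has zero period on such loops \cite[Lemmas 4.1.3, 14.4.6]{KM07}. So its drop along $M_c$ is bounded.

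By \cite[Sections 16, 24.6]{KM07}, a further subsequence converges to a broken trajectory on $X_\infty$. By Step 1, its total formal dimension is zero. Its component on $X_\infty$ is irreducible, and $[\fra]$ is not boundary-unstable. Regularity therefore excludes breaking, and the subsequence converges strongly to a point of $\cM_0(X_\infty,[\fra])$.

\paragraph{\bf Step 3: The bijection.}
Let $[\gamma]\in\cM_0(X_\infty,[\fra])$. Cut off $\gamma-\gamma_0$ at a distance that tends to infinity sufficiently slowly with $n$. This gives configurations $\gamma_n'$ on $X_n$ that converge strongly to $\gamma$, and that solve \eqref{SW} up to errors tending to zero in $L^2_{k-1}$.

By Step 1, the linearizations at $\gamma_n'$ have uniformly bounded inverses. The Sobolev multiplication constants are uniform because the bounds are. The inverse function theorem gives exactly one solution in a ball of fixed radius in the gauge slice at $\gamma_n'$. It also shows that any sequence converging strongly to $\gamma$ can be gauged into this ball for large $n$. Together with Step 2, this gives a bijection $\cM_0(X_\infty,[\fra])\to\cM_0(X_n,[\fra])$ for large $n$.

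\paragraph{\bf Step 4: Signs.}
The relative sign of two solutions is computed by transporting an orientation of the determinant line along a path of configurations, after concatenating with paths on $M_c$. Only finitely many paths are needed. The identification in Step 1 is continuous along them, and it is compatible with concatenation on $M_c$. Hence the bijections preserve signs up to one overall sign.
\end{proof}

\section{Monopole Floer invariants of foliations}
This section proves Theorem \ref{thm_foliation}.

\subsection{From the symplectization of $\cF$ to a cone}
Let $\lambda$ be a 1-form and $\Omega$ an exact 2-form on $Y$, with $\lambda\wedge\Omega>0$ and $\lambda\wedge d\lambda\ge0$. Write
$$d\lambda=\mu\wedge\lambda+p\,\Omega,$$
where $\mu$ vanishes on $\ker\Omega$; then $p\ge0$. Let $g_\Omega$ be a symmetric tensor that is locally of the form $(e^1)^2+(e^2)^2$ with $e^1\wedge e^2=\Omega$. For a positive function $H(t)$, define on $\{t>0\}$
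\begin{equation}\label{eq_metric}
\begin{aligned}
\omega&=\Omega+d(t\lambda)=(1+tp)\,\Omega+(dt+t\mu)\wedge\lambda,\\
g&=(1+tp)\,g_\Omega+H^2\lambda^2+H^{-2}(dt+t\mu)^2 .
\end{aligned}
\end{equation}
Then $\omega$ is exact, symplectic, and compatible with $g$.

In \cite[Section 6]{Zh}, the class $c_-(\cF)$ is defined as $c(X)$ for $\lambda=\hat\lambda$, $\Omega=\hat\omega$ and $H^2=1+t^2$. Here $\hat\omega=d\hat\theta$ is an exact form that is positive on $\cF$. The class $c_+(\cF)$ is defined by the same formulas on $\{t\le-1\}$. The substitution $(t,\hat\lambda)\mapsto(-t,-\hat\lambda)$ turns that end into the positive end for $\cF$ on $-Y$. So it suffices to treat $c_-(\cF)$.

Take $\nu$ as in \eqref{eq_linear} and a small $s_0>0$. Consider two consecutive paths of data:
\begin{enumerate}
\item[(i)] for $s\in[0,s_0]$, take $\lambda=\hat\lambda+s\nu$, $\Omega=\hat\omega$, $H^2=1+t^2$;
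\item[(ii)] for $\tau\in[0,1]$, take $s=s_0$, $\lambda=\hat\lambda+s_0\nu$, and
$$\Omega=(1-\tau)\hat\omega+\tau\,d\lambda,\qquad H^2=(1-\tau)(1+t^2)+2\tau(1+t).$$
\end{enumerate}
Choose $g_\Omega$ smoothly along the paths. By \eqref{eq_linear}, on both paths $p=sp'$, where $p'$ is positive and smooth in all variables.

\begin{lem}\label{lem_bounded}
The structures \eqref{eq_metric} along (i) and (ii) are SBG structures on $[1,\infty)\times Y$ with common bounds.
\end{lem}
\begin{proof}
Fix $(t_0,y_0)$ with $t_0\ge1$. Let $P=(1+st_0)^{1/2}$ and $H_0=H(t_0)$. On both paths,
\begin{equation}\label{eq_scales}
P\le CH_0,\qquad H_0\le Ct_0,\qquad sH_0\le CP^2,\qquad t_0\le CPH_0 .
\end{equation}
Take a chart from a finite foliation atlas, and center it at $y_0$. In this chart
$$\lambda=u\,(dx_3+sb_1dx_1+sb_2dx_2),$$
where $u^{\pm1},b_1,b_2$ are uniformly bounded with all derivatives. After replacing $x_3$ by $x_3+sb_1(0)x_1+sb_2(0)x_2$, we may assume $b_1(0)=b_2(0)=0$. Define new coordinates on a cube $\{|X_l|\le c\}$ of uniform size by
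$$x_1=X_1/P,\qquad x_2=X_2/P,\qquad x_3=X_3/H_0,\qquad t=t_0+H_0X_4 .$$

Call a function or form \emph{controlled} if it is uniformly bounded with all derivatives in these coordinates. By \eqref{eq_scales}, the functions $t/t_0$, $H/H_0$, $(1+tp)/P^2$ and their inverses are controlled. So are $Pb_1$, $Pb_2$, and the forms $P\,dx_l$. It follows that the orthonormal coframe
\begin{gather*}
(1+tp)^{1/2}e^1,\qquad(1+tp)^{1/2}e^2,\qquad \frac{dt+t\mu}H=\frac{H_0}H\Big(dX_4+\frac t{PH_0}P\mu\Big),\\
H\lambda=\frac H{H_0}u\Big(dX_3+\frac{sH_0}{P^2}(Pb_1\,dX_1+Pb_2\,dX_2)\Big)
\end{gather*}
is controlled. Its wedge product is $(1+tp)\,dt\wedge\lambda\wedge\Omega$, which is uniformly comparable to the coordinate volume form. So $g$, $g^{-1}$ and $\omega$ are controlled. Every point is the center of such an embedded cube. This gives completeness and all the required bounds.
\end{proof}

\subsection{Convexity}
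We use the following result of Zung \cite{Zu} on log superharmonic transverse measures. It is dual, by the Hahn-Banach theorem, to the theorem of Deroin and Kleptsyn \cite{DKl} that the harmonic measures of $\cF$ have negative Lyapunov exponent.

\smallskip
\emph{Suppose $\cF$ has no holonomy-invariant transverse measure, and fix a metric on $Y$. Write $\hat\lambda=u\,dx_3$ with $u>0$ in foliation charts. Then there is a function $f_0$ on $Y$ such that $f_0-\log u$ is strictly subharmonic along the leaves.}
\smallskip

Since the inequality is strict, $f_0$ can be taken to be smooth.

\begin{lem}\label{lem_foliation_convex}
The end that defines $c_-(\cF)$ is convex and has a bounded primitive.
\end{lem}
\begin{proof}
Here $p=0$. Forms pulled back from $Y$ are bounded, $|\lambda|=1/H$, and $|dt|\le Ct$. In particular the primitive $\hat\theta+t\lambda$ is bounded.

Let $\varphi=\log t+f_0$, with $f_0\ge0$. Write $df_0-\mu=\gamma+f_1\lambda$, where $\gamma$ vanishes on $\ker\hat\omega$. The restriction of $\gamma$ to the leaves is $d(f_0-\log u)$. Let $\gamma^c=-\gamma\circ J$, which is also pulled back from $Y$. Then
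$$d\varphi=\frac{dt+t\mu}t+\gamma+f_1\lambda,\qquad d^c\varphi=\frac{1+t^2}t\lambda+\gamma^c-\frac{f_1}{1+t^2}(dt+t\mu).$$
We have $d\gamma^c=f_2\,\hat\omega$ modulo multiples of $\lambda$, where $f_2>0$ is the leafwise Laplacian of $f_0-\log u$. Therefore
$$dd^c\varphi=(dt+t\mu)\wedge\lambda+f_2\,\hat\omega+O(1/t).$$
Comparison with \eqref{eq_metric} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_foliation}]
The last assertion is Lemma \ref{lem_foliation_convex}. Extend the structures along (i) and (ii) continuously over $X$, keeping the cylindrical end fixed. By Lemma \ref{lem_bounded}, a single large $r$ works for all of them. By Proposition \ref{prop_continuity}, $c(X)$ is locally constant along the paths, and hence constant. At the initial point it is $c_-(\cF)$.

At the final point, $p=1$ and $\mu=0$. With $\varrho^2=2(1+t)$, formula \eqref{eq_metric} becomes
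$$\omega=\tfrac12d(\varrho^2\lambda),\qquad g=d\varrho^2+\varrho^2\big(\lambda^2+\tfrac12g_\Omega\big).$$
This is the cone over $(Y,\xi_+)$ used in \cite{KM97,KMOS}. Rescaling the metric by a constant normalizes $r$ and only dilates the cone. The equations then differ from those of \cite[Section 6.3]{KMOS} only in choices made outside a conical end, on which the class does not depend. So at the final point $c(X)=c(Y,\xi_+)$.
\end{proof}

\section{Sharpness}
\begin{prop}\label{prop_sharp}
There is a manifold $X$ that satisfies the hypotheses of both Theorem \ref{thm_main}(3) and \cite[Theorem 1.4]{Zh}, together with constants $c,z>0$, with the following property. For all large $r$, some solution in $\mathcal C(X,\frs)$ has $\cA\ge cr$ and satisfies
$$E_r(A,\phi)\ge c\,r^2\exp\big(-(\sqrt{2r}+z)(d-c)_+\big)$$
on the noncompact component of $M_s$.
\end{prop}
\begin{proof}
Let $X$ be the complex hyperbolic plane, with K\"ahler form $\omega$ and its canonical $\spinc$ structure. In the ball model $\omega=dd^c\varphi$, where $\varphi$ is a multiple of $-\log(1-|x|^2)$, and $d\varphi$ is bounded with all derivatives. Let $\ell$ be the distance to the origin and let $B(R)=\{\ell\le R\}$. Choose $1<R_0<R_1$ with $\Vol B(R_1)<\frac32\Vol B(1)$.

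Take $M_c=\emptyset$ and $M_s=B(1)\sqcup\{\ell\ge R_0\}$, with the form $-\omega$ on $B(1)$ and $\omega$ on the other component. Let $\hat\tau=0$. Let $\tilde\eta$ be obtained from $\eta$ by changing its sign on the component of $M_s'$ that contains $B(1)$.

Let $A_0,\Phi_0$ now refer to $\omega$ on all of $X$. Replacing $\omega$ by $-\omega$ changes the sign of $\hat u$, and $\rho(F^+_{A_0^t})=-\mathrm{scal}\,(\Phi_0\Phi_0^*)_0$. So \eqref{SW} is \eqref{SWend} with $(\Phi_0\Phi_0^*)_0$ multiplied by the function $h$ defined by
$$1-h=(1-\tilde\eta)(1+\mathrm{scal}/r).$$
For large $r$, the function $1-h$ is non-negative and compactly supported. Take $\beta=0$, $\alpha=e^{-u/2}$ and $a=\frac12(\bar\partial u-\partial u)$. With $\Delta=-d^*d$, the equations reduce to
$$\Delta u=\frac r2(h-e^{-u}).$$
The function $0$ is a subsolution. The Green's potential of $\frac r2(1-h)$ is a supersolution that tends to zero at infinity. Hence there is a solution $u\ge0$ that tends to zero. By Theorem \ref{thm_local}(1), it has finite energy for large $r$.

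Let $h_1=-1/2$ on $B(1)$ and $h_1=1$ elsewhere, so that $h\le h_1$ for large $r$. Let $U$ be the radial solution of $\Delta U=h_1$ on $B(R_1)$ that vanishes on the boundary. Since $\int_{B(R)}h_1<0$ for $0<R\le R_1$, the function $U$ is strictly decreasing in $\ell$, hence positive in the interior. The function $u-\frac r2U$ is superharmonic, so $u\ge\frac r2U$. Put $d_0=(R_1-R_0)/2$. On the shell $\{R_0\le\ell\le R_0+d_0\}$ we then have $u\ge cr$. This gives $\cA\ge cr$, and by \eqref{eq_components} it gives $E_r\ge cr^2$ on the shell.

Beyond the shell, $\Delta u\le\frac r2u$ and $\Delta\ell\le z_1$. The maximum principle gives $u\ge\exp(-(\sqrt{r/2}+z_1)(d-d_0))$. Therefore
$$E_r\ge(1-e^{-u})^2\ge\tfrac14\exp\big(-(\sqrt{2r}+2z_1)(d-d_0)\big).$$
For large $r$, replacing $d_0$ by $d_0/2$ supplies the factor $r^2$.
\end{proof}

\begin{rmk}\label{rmk_exact}
Exactness cannot be dropped from Theorem \ref{thm_main}. Let $X=M_s=\bC\times\Sigma$, where $\Sigma$ is a closed surface. For every $r$ and every point of $\bC$, there is a finite energy vortex with a single zero at that point \cite{JT}. Its pull-back, with $\beta=0$, is a finite energy solution on $X$. These solutions are translates of one another, so $E_r$ does not tend to zero uniformly at infinity.
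\end{rmk}

\begin{rmk}\label{rmk_depth}
The bounds in Theorem \ref{thm_local}(4) have the optimal order. Let $\Sigma$ be a closed flat or hyperbolic surface that contains an embedded disk of radius $n+1$. If $r\cdot\mathrm{Area}(\Sigma)>8\pi$, there is a vortex on $\Sigma$ with a single zero at the center of the disk \cite{Br}. It satisfies $|\alpha|\le1$, $*iF=rw/4$, $\int iF=2\pi$, and $\int|\nabla\alpha|^2=\int|\alpha|^2iF$.

In the flat case, let $\Sigma'$ be a fixed rotationally symmetric plane with a cylindrical end. In the hyperbolic case, let $\Sigma'$ be the hyperbolic plane. Let $M\subset\Sigma\times\Sigma'$ be the product of the central disks of radius $n$, with corners rounded, and pull the vortex back to $M$. The bounds of $M$ and the constant $\Lambda$ do not depend on $n$, and $Z$ contains a point with $d\ge n-1$. In the flat case $\cA\le Cn$. In the hyperbolic case $\cA\le Ce^n$, and $\omega$ has a primitive that is bounded independently of $n$.
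\end{rmk}

\end{document}
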